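\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathbf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ga}{\gamma}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{A gradient estimate for the loss network\\ of Peierls contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Fern\'andez, Ferrari and Garcia
on the gas of Peierls contours. Under their subcriticality condition, the loss
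network and its invariant measure exist and are unique, convergence in time and
in the volume is exponential, and the measure is exponentially mixing and obeys
a central limit theorem. The proof rests on one estimate, for the effect of
adding a contour to the initial configuration, which follows from a commutation
identity for the generator. It uses no graphical representation, percolation,
branching process or coupling. We recover the original range of temperatures
and the original constants, except in two degenerate cases where the printed
inequalities are false and have to be repaired. The rates of decay come out
better, in both time and space.
\end{abstract}

\section{Introduction}

The subject of this paper is the gas of Peierls contours with weights
$w(\ga)=e^{-\beta|\ga|}$, under the condition
\begin{equation}\label{alpha}
\alpha(\beta):=\sup_\ga\frac1{|\ga|}\sum_{\theta\not\sim\ga}|\theta|\,w(\theta)<1 .
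\end{equation}
Here $|\ga|$ is the area of $\ga$ and $\not\sim$ denotes incompatibility.
Fern\'andez, Ferrari and Garcia (2001), cited below as FFG, studied this gas
through a \emph{loss network}: contours try to appear at rate $w$, are rejected
if they conflict with a contour already present, and die at rate one. Their main
theorem derives from \eqref{alpha} uniqueness, exponential convergence in time
and space, exponential mixing and a central limit theorem.

The proof in FFG builds the network from a Poisson process of space-time
cylinders. The clan of ancestors of a point is dominated by multitype branching
processes, and mixing comes from a coupling of four clans. The extension to
general gases by Fern\'andez, Groisman and Saglietti (2016) keeps this
construction. Other routes to the dynamical statements are known. Garcia and
Kurtz (2006) obtain existence, uniqueness and exponential ergodicity of spatial
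birth and death processes from stochastic equations, which they relate to the
generator by a Markov mapping theorem. Chen et al.\ (2021) use path coupling to
prove rapid mixing of a discrete-time chain on finite graphs under the analogue
of \eqref{alpha}.

We work with the generator alone, and treat the dynamical and spatial statements
together. Let $D_\ga f$ be the change in a function $f$ when the contour $\ga$
is added. The extra contour does only two things: it dies at rate one, and it
blocks the births of the contours $\theta\not\sim\ga$. Commuting $D_\ga$ with
the generator therefore shows that the semigroup $P_t$ satisfies
\begin{equation}\label{idea}
\|D_\ga P_tf\|\le\sum_\theta e^{t(m-1)}(\ga,\theta)\,\|D_\theta f\|,
\qquad m(\ga,\theta)=\one\{\ga\not\sim\theta\}\,w(\theta).
\end{equation}
Summed over the initial contours, this gives convergence in time. Inserted in
Duhamel's formula, it gives existence, uniqueness and convergence in the volume.
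Inserted in the Dirichlet form, it gives mixing. As in FFG, the central limit
theorem then follows from that of Bolthausen (1982), the only result beyond
textbook facts that we quote.

These ingredients have a history. Constructing a particle system from a matrix
bound on the oscillations of $P_tf$ is the method of Dobrushin (1971) and
Liggett (1985, Chapter I), and Wu (2004) used such bounds for a continuous gas.
Commutation relations for birth and death generators appear in Chafa\"\i\ and
Joulin (2013) and, in integrated form, in Kondratiev and Lytvynov (2005) and
Boudou et al.\ (2006). Schuhmacher and Stucki (2014) compare Gibbs point
processes through their generators. Our covariance bound is of the type of
F\"ollmer (1982) and Helffer and Sj\"ostrand (1994). For recent $L^2$ arguments
of this kind for point processes, see G\"obel et al.\ (2026) and the preprint
arXiv:2612.28431. The matrix $m$, and the way \eqref{alpha} controls its powers,
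are taken from FFG.

Liggett's theorem itself does not apply here, because arbitrarily large contours
make the birth rates discontinuous. We avoid this difficulty by truncating
\emph{only the births}: every contour may still be present, block others and
die. The truncation error is then bounded uniformly in the initial configuration
and in time, so one inequality controls both the process and its invariant
measure. The method does not produce the perfect sample that the clans provide,
and we do not discuss the other two theorems of FFG (existence for
$\alpha<\infty$ and Poisson approximation).

Section \ref{results} states the theorem. Section \ref{gradient} proves
\eqref{idea} and constructs the network. Section \ref{key} deduces the bounds on
convergence and mixing. These two sections are the core of the argument.
Section \ref{chains} collects the elementary geometry needed for explicit
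constants, and Section \ref{final} computes them.

\section{Definitions and results}\label{results}

\subsection{The contour model}

Let $d\ge2$. A \emph{cube} is a closed unit cube centered at a site of $\Z^d$,
and a \emph{plaquette} is a $(d-1)$-dimensional face of a cube. We label
plaquettes by their centers and write $|x-y|$ for the Manhattan distance. A
\emph{contour} $\ga$ is a finite nonempty set of plaquettes, connected through
$(d-2)$-dimensional faces, in which each such face belongs to an even number of
plaquettes. It is thus the boundary of a finite union of cubes. Its cardinality
is $|\ga|$. We write $\ga\not\sim\theta$ if the two contours have a
$(d-2)$-dimensional face in common, and $\ga\sim\theta$ otherwise. In particular
$\ga\not\sim\ga$.

Let $\G$ be the set of contours. Let $\X\subset\{0,1\}^{\G}$ be the space of
sets $\eta$ of pairwise compatible contours. We write $\ga\sim\eta$ if $\ga$ is
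compatible with every member of $\eta$, and $\eta\pm\ga$ for the addition or
removal of $\ga$. For a set $\Lambda$ of plaquettes, $\G^\Lambda$ is the set of
contours contained in $\Lambda$, and
$\X^\Lambda=\{\eta\in\X:\eta\subset\G^\Lambda\}$. The Gibbs measure of a finite
family $V\subset\G$ is the probability
\begin{equation}\label{gibbs}
\mu_V(\eta)=\frac1{Z_V}\prod_{\ga\in\eta}w(\ga),\qquad \eta\in\X,\ \eta\subset V .
\end{equation}
Besides $\alpha=\alpha(\beta)$ we use
\[
\alpha_0=\alpha_0(\beta)=\sum_{\ga\ni x}|\ga|\,w(\ga),
\]
which does not depend on the plaquette $x$. Taking the boundary of a cube for
$\ga$ in \eqref{alpha} gives
\begin{equation}\label{a0a}
\alpha_0\le2d\,\alpha .
\end{equation}

For a set $\Upsilon$ of plaquettes let
$\eta_\Upsilon=\{\ga\in\eta:\ga\cap\Upsilon\ne\emptyset\}$. A function $f$ has
\emph{support} in $\Upsilon$ if $f(\eta)=f(\eta_\Upsilon)$, and $\supp(f)$
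denotes any such set. If $\Upsilon$ is finite, then $\eta_\Upsilon$ has at most
$|\Upsilon|$ elements and ranges over a countable set. In that case $L_\Upsilon$
denotes the Banach space of bounded functions with support in $\Upsilon$, under
the supremum norm $\|\cdot\|$, and its members are called \emph{local}. A local
function may depend on infinitely many contours.

\subsection{The loss network}

Put $D_\ga f(\eta)=f(\eta+\ga)-f(\eta)$ if $\ga\sim\eta$, and $D_\ga f(\eta)=0$
otherwise. For any $V\subset\G$ and local $f$ define, on the whole of $\X$,
\begin{equation}\label{gen}
A_Vf(\eta)=\sum_{\theta\in V}w(\theta)\,D_\theta f(\eta)
+\sum_{\theta\in\eta}\bigl[f(\eta-\theta)-f(\eta)\bigr].
\end{equation}
Only contours meeting $\supp(f)$ contribute, so
$\|A_Vf\|\le2\|f\|\,|\supp(f)|\,(\alpha_0+1)$. The generator $A^\Lambda$ of the
loss network in $\Lambda$ is the restriction of $A_{\G^\Lambda}$ to
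$\X^\Lambda$. Functions on $\X^\Lambda$ are extended to $\X$ by
$f(\eta)=f(\eta\cap\G^\Lambda)$.

A Markov process $\eta^\zeta_t$, where $\zeta$ is the initial state, \emph{has
generator} $A_V$ if its transition function is measurable and
\begin{equation}\label{forward}
\E f(\eta^\zeta_t)=f(\zeta)+\int_0^t\E\,A_Vf(\eta^\zeta_s)\,ds
\end{equation}
for all local $f$. It is equivalent to ask this only for functions of finitely
many contours: apply it to $f(\,\cdot\cap V_n)$, with finite $V_n\uparrow\G$,
and use bounded convergence. Uniqueness means uniqueness in law.

\subsection{Results on the invariant measure}

Let $\beta^*=\inf\{\beta:\alpha(\beta)<1\}$. From now on $\beta>\beta^*$.

\begin{thm}[Fern\'andez, Ferrari and Garcia]\label{main}
Fix any $\tb\in(\beta^*,\beta)$ and set
\[
\rho=\frac{1-\alpha}{2-\alpha},\qquad M_2=\frac1{1-\alpha(\tb)},\qquad M_3=\beta-\tb .
\]
Let $\Lambda$ be a finite or infinite set of plaquettes. In items 2--4, $f$ and
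$g$ are bounded measurable functions of the contours contained in $\Lambda$.
\begin{enumerate}
\item Uniqueness. Exactly one process $\eta^{\Lambda,\zeta}_t$ has generator
$A^\Lambda$, and it has exactly one invariant measure $\mu^\Lambda$. If
$\Lambda$ is finite, $\mu^\Lambda$ is \eqref{gibbs} with $V=\G^\Lambda$. We write
$\mu$ for $\mu^\Lambda$ when $\Lambda$ is the whole lattice.

\item Exponential time convergence. For all $t\ge0$,
\begin{equation}\label{time}
\sup_{\zeta\in\X^\Lambda}\bigl|\mu^\Lambda f-\E f(\eta^{\Lambda,\zeta}_t)\bigr|
\le2\,\|f\|\,|\supp(f)|\,\Bigl(\frac{\alpha_0}\rho\,e^{-\rho t}+e^{-t}\Bigr).
\end{equation}
The term $e^{-t}$ can be omitted when $t\ge2\log(4/\alpha_0)$.

\item Exponential space convergence.
\begin{equation}\label{space}
|\mu f-\mu^\Lambda f|\le2\,\|f\|\,\alpha_0\,M_2\sum_{x\in\supp(f)}e^{-M_3\dist(x,\Lambda^c)} .
\end{equation}

\item Exponential mixing.
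\begin{equation}\label{mix}
|\mu^\Lambda(fg)-\mu^\Lambda f\,\mu^\Lambda g|
\le\|f\|\,\|g\|\,M_2^2\sum_{x\in\supp(f)}\ \sum_{y\in\supp(g)}e^{-M_3|x-y|} .
\end{equation}

\item Central limit theorem. Let $f$ be measurable with finite support,
$\mu f=0$ and $\mu(|f|^{2+\delta})<\infty$ for some $\delta>0$. Denote by
$\tau_z$ the translation by $z\in\Z^d$. Then $D=\sum_z\mu(f\,\tau_zf)$ converges
absolutely. If $D>0$, then under $\mu$
\[
|B_n|^{-1/2}\sum_{z\in B_n}\tau_zf\ \Longrightarrow\ {\rm Normal}(0,D)
\]
for all finite sets $B_n\uparrow\Z^d$ with $|\partial B_n|/|B_n|\to0$.
\end{enumerate}
\end{thm}

\noindent{\bf Remarks.} This is the theorem in Section 2.3 of FFG (we follow the
arXiv text), with two necessary repairs.

{\bf 1.} FFG print \eqref{time} without the term $e^{-t}$, which accounts for
initial contours that meet $\supp(f)$. That version fails at short times. For
$f=\one\{\ga\in\eta\}$, $\zeta=\{\ga\}$ and $t=0$ the left side is at least
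$1-w(\ga)$, while $\alpha_0/\rho\to0$ as $\beta\to\infty$.

{\bf 2.} FFG print \eqref{mix} with an additional factor $2|x-y|$ in the sum.
For disjoint supports \eqref{mix} is stronger. For overlapping supports the
printed bound can fail: it vanishes when $f=g$ is the indicator that some
contour contains a given plaquette.

{\bf 3.} The proof gives the rate $1-\alpha$ in place of $\rho$, and, with other
prefactors, $2M_3$ in place of $M_3$; see \eqref{time2}, \eqref{space2} and
\eqref{mix2}. The bounds for the Manhattan norm imply those for any smaller
norm, such as the other $\ell^p$ norms. The condition on $B_n$ is the one in
Bolthausen's theorem, left implicit in FFG.

\section{Gradient estimate and construction of loss networks}\label{gradient}

\subsection{Finite-volume construction. The gradient estimate}

Let $V\subset\G$ be finite. Let $\Upsilon$ be any finite set containing all
plaquettes that share a $(d-2)$-dimensional face with a contour of $V$. Under
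the rates \eqref{gen}, $\eta_\Upsilon$ is a countable Markov chain with bounded
rates, and the remaining contours die independently. This defines a process with
generator $A_V$. The operator $A_V$ is bounded on $L_\Upsilon$, where the
semigroup of the process is $P^V_t=e^{tA_V}$. Since $\Upsilon$ may be enlarged,
$P^V_t$ maps local functions to local functions.

Let $m$ be the matrix in \eqref{idea}. Given a local $f$, define functions on
$\G$ by
\[
a(\ga)=\|D_\ga f\|,\qquad a_t=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\,m^na .
\]

\begin{lemma}\label{grad}
For all finite $V$, all $\ga\in\G$ and all $t\ge0$, we have
$\|D_\ga P^V_tf\|\le a_t(\ga)$.
\end{lemma}

\proof Let $V'=\{\theta\in V:\theta\sim\ga\}$. For local $h$, on the set
$\{\eta:\ga\sim\eta\}$,
\begin{equation}\label{comm}
D_\ga A_Vh=A_{V'}D_\ga h-D_\ga h-\sum_{\theta\in V}m(\ga,\theta)\,D_\theta h .
\end{equation}
To check this, subtract \eqref{gen} at $\eta$ from \eqref{gen} at $\eta+\ga$.
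Births of $\theta\in V'$ and deaths of $\theta\in\eta$ have the same rates in
both configurations, and give the first term. The death of $\ga$ gives the
second. Births of $\theta\not\sim\ga$ are possible only from $\eta$, and give
the third.

The process with generator $A_{V'}$ never leaves $\{\eta:\ga\sim\eta\}$. So on
this set, by \eqref{comm} with $h=P^V_sf$,
\[
\frac d{ds}\Bigl[e^s\,P^{V'}_{t-s}D_\ga P^V_sf\Bigr]
=-e^s\sum_{\theta\in V}m(\ga,\theta)\,P^{V'}_{t-s}D_\theta P^V_sf .
\]
Off this set $D_\ga P^V_tf$ vanishes. Integrating, and using that $P^{V'}$ is a
contraction, we get
\[
e^t\|D_\ga P^V_tf\|\le a(\ga)+\int_0^t\sum_{\theta\in V}m(\ga,\theta)\,e^s\|D_\theta P^V_sf\|\,ds .
\]
Now iterate. The remainder after $n$ steps is at most
$2e^t\|f\|\,\bigl(t\sum_{\theta\in V}w(\theta)\bigr)^n/n!$, which tends to zero.
\qed

For $u\ge0$ on $\G$ put $N(u)=\sum_\ga|\ga|\,w(\ga)\,u(\ga)$. By \eqref{alpha},
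\begin{equation}\label{contract}
N(mu)=\sum_\theta w(\theta)\,u(\theta)\sum_{\ga\not\sim\theta}|\ga|\,w(\ga)\le\alpha\,N(u).
\end{equation}
Moreover
\begin{equation}\label{abound}
a(\ga)\le2\|f\|\,\one\{\ga\cap\supp(f)\ne\emptyset\},
\qquad\text{so}\qquad N(a)\le2\|f\|\,|\supp(f)|\,\alpha_0 .
\end{equation}
Define the \emph{influence} of $\ga$ on $f$ by
\begin{equation}\label{infl}
I_f(\ga)=w(\ga)\int_0^\infty a_t(\ga)\,dt=w(\ga)\sum_{n\ge0}m^na(\ga).
\end{equation}
Since $\alpha<1$, \eqref{contract} and \eqref{abound} show that $I_f$ is summable
over $\G$. They also show that a single summable function dominates $I_f$ for
all $f$ in the unit ball of a given $L_\Upsilon$.

\subsection{Infinite-volume construction}

\begin{lemma}\label{duhamel}
Let $V\subset W\subset\G$ with $V$ finite. Let $\eta^\zeta_t$ be any process with
generator $A_W$, on $\X$ or, if $W=\G^\Lambda$, on $\X^\Lambda$. For all local
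$f$, all $\zeta$ and all $t$,
\begin{equation}\label{compare}
\bigl|\E f(\eta^\zeta_t)-P^V_tf(\zeta)\bigr|\le\sum_{\ga\in W\setminus V}I_f(\ga).
\end{equation}
\end{lemma}

\proof The function $s\mapsto P^V_{t-s}f$ is a norm-convergent power series in
some $L_\Upsilon$, and $A_W$ is bounded on $L_\Upsilon$. Hence \eqref{forward}
and the product rule apply to $s\mapsto\E\,(P^V_{t-s}f)(\eta^\zeta_s)$, and give
\[
\E f(\eta^\zeta_t)-P^V_tf(\zeta)=\int_0^t\E\,\bigl[(A_W-A_V)P^V_{t-s}f\bigr](\eta^\zeta_s)\,ds .
\]
Since $A_W-A_V=\sum_{\ga\in W\setminus V}w(\ga)D_\ga$, Lemma \ref{grad} finishes
the proof. \qed

Say that probabilities $\nu_n$ on $\X$ \emph{converge locally} if $\nu_nf$
converges uniformly on the unit ball of each $L_\Upsilon$. The laws of the
countably valued variables $\eta_\Upsilon$ then converge in total variation.
Their limits are consistent, so by Kolmogorov's extension theorem they define a
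probability on $\X$.

\begin{thm}\label{exist}
For each $W\subset\G$ there is a unique process with generator $A_W$. Its
semigroup satisfies $\|P^W_tf-P^{V_n}_tf\|\to0$ for local $f$ and finite
$V_n\uparrow W$. For $W=\G^\Lambda$ it preserves $\X^\Lambda$, and its
restriction is the unique process with generator $A^\Lambda$.
\end{thm}

\proof By \eqref{compare} for the pair $V_n\subset V_k$,
\[
\sup_{k\ge n}\ \sup_{t\ge0}\|P^{V_k}_tf-P^{V_n}_tf\|\le\sum_{\ga\in W\setminus V_n}I_f(\ga)\longrightarrow0,
\]
uniformly on the unit ball of each $L_\Upsilon$. So the kernels
$P^{V_n}_t(\zeta,\cdot)$ converge locally to kernels $P^W_t(\zeta,\cdot)$,
measurable in $(t,\zeta)$. The $P^{V_n}_t$ are contractions of the uniform
closure of the local functions and converge strongly there, so the semigroup
property passes to the limit. So does \eqref{forward}, because
$\|A_{V_n}f-A_Wf\|\to0$. This proves existence.

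A contour outside $W\cup\zeta$ has probability zero under every
$P^{V_n}_t(\zeta,\cdot)$, hence under the limit. Thus $\X^\Lambda$ is preserved
when $W=\G^\Lambda$. Finally, by \eqref{compare}, any process with the given
generator has $\E f(\eta^\zeta_t)=\lim_nP^{V_n}_tf(\zeta)$, which determines its
law. \qed

\section{Influences, space-time convergence and mixing}\label{key}

\subsection{The key theorem}

\begin{thm}\label{three}
For each $W\subset\G$ the measures $\mu_V$ converge locally to a probability
$\mu_W$ as $V\uparrow W$ through finite families. For local $f$ and $g$ the
following hold.
\begin{enumerate}
\item Space convergence. For every $U\subset W$,
\begin{equation}\label{kspace}
|\mu_Wf-\mu_Uf|\le\sum_{\ga\in W\setminus U}I_f(\ga).
\end{equation}
\item Time convergence. For every $\zeta\in\X$,
\begin{equation}\label{ktime}
|P^W_tf(\zeta)-\mu_Wf|\le\sum_{\ga\in\zeta}a_t(\ga)+\sum_\ga w(\ga)\,a_t(\ga).
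\end{equation}
\item Mixing.
\begin{equation}\label{kmix}
|\mu_W(fg)-\mu_Wf\,\mu_Wg|\le\sum_\ga I_f(\ga)\,\|D_\ga g\| .
\end{equation}
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. For finite $V$, \eqref{gibbs} gives
detailed balance:
\begin{equation}\label{db}
\mu_V(\eta+\ga)=w(\ga)\,\mu_V(\eta)\qquad(\ga\in V,\ \ga\sim\eta).
\end{equation}
Thus $\mu_V$ is invariant for $P^V_t$, and $\mu_V\{\eta\ni\ga\}\le w(\ga)$. The
chain on the compatible subsets of $V$ is finite and irreducible, so
$P^V_tf\to\mu_Vf$ on these configurations as $t\to\infty$.

\subsection{Finite-volume effects}

For finite $W$, \eqref{kspace} is the limit $t\to\infty$ of \eqref{compare} at
$\zeta=\emptyset$. For arbitrary $W$ and finite $V_n\uparrow W$, this shows that
$\mu_{V_n}$ converges locally, to a limit that does not depend on the sequence.
Passing to the limit along the pairs $U\cap V_n\subset V_n$ gives \eqref{kspace}
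in general.

The right sides of \eqref{ktime} and \eqref{kmix} do not depend on $W$. It
therefore suffices to prove these two bounds for a finite family $W=V$.

\subsection{Time convergence}

The function $P^V_tf$ is local, so only finitely many contours of $\zeta$ affect
it. Adding them one at a time and using Lemma \ref{grad}, we get
\[
|P^V_tf(\zeta)-P^V_tf(\emptyset)|\le\sum_{\ga\in\zeta}a_t(\ga).
\]
Averaging over $\zeta$ with respect to $\mu_V$ gives
$|\mu_Vf-P^V_tf(\emptyset)|\le\sum_\ga w(\ga)\,a_t(\ga)$. The two inequalities
add up to \eqref{ktime}.

\subsection{Mixing}

Using \eqref{db} in the death terms of \eqref{gen} gives
$-\mu_V(g\,A_Vh)=\sum_{\ga\in V}w(\ga)\,\mu_V(D_\ga g\,D_\ga h)$. Therefore
\[
\mu_V(fg)-\mu_Vf\,\mu_Vg=-\int_0^\infty\mu_V(g\,A_VP^V_tf)\,dt
=\int_0^\infty\sum_{\ga\in V}w(\ga)\,\mu_V\bigl(D_\ga g\;D_\ga P^V_tf\bigr)\,dt,
\]
and Lemma \ref{grad} yields \eqref{kmix}. \qed

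\section{Contours and chains of contours}\label{chains}

\begin{lemma}\label{geom}
\begin{itemize}
\item[(i)] Every contour has $|\ga|\ge2d$ and, as a subset of $\R^d$, Manhattan
diameter at most $|\ga|/2$.
\item[(ii)] A configuration $\zeta\in\X$ has at most $2|\ga|$ contours
incompatible with $\ga$. Also, $\alpha\le2d\,\alpha_0$.
\end{itemize}
\end{lemma}

\proof (i) Let $\ga$ bound the finite union of cubes $K$. A ray from the center
of a cube of $K$, in any of the $2d$ coordinate directions, crosses a plaquette
of $\ga$. So $|\ga|\ge2d$. Let $\ell_1,\dots,\ell_d$ be the sides of the smallest
box containing $\ga$. By connectedness, each of its $\ell_i$ unit slabs
perpendicular to the $i$th axis contains a cube of $K$, and hence at least
$2(d-1)$ plaquettes of $\ga$ parallel to that axis. A plaquette is parallel to
$d-1$ axes, so $2\sum_i\ell_i\le|\ga|$.

(ii) Suppose that $\theta$ and $\ga$ share a $(d-2)$-dimensional face. Each of
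them contains at least two of the four plaquettes around that face. If $x\in\ga$
is one of the four, the two cubes with face $x$ have between them three of the
four as faces, and so have a face in $\theta$. Thus among the $2|\ga|$ pairs
$(x,Q)$, with $x\in\ga$ a face of the cube $Q$, at least two are such that
$\theta$ contains a face of $Q$. For $u\ge0$ it follows that
\[
\sum_{\theta\not\sim\ga}u(\theta)\le|\ga|\,\sup_Q\sum_{\theta\text{ contains a face of }Q}u(\theta).
\]
For $u(\theta)=\one\{\theta\in\zeta\}$ the supremum is at most $2$, since among
any three faces of a cube two are adjacent. For $u(\theta)=|\theta|\,w(\theta)$
it is at most $2d\,\alpha_0$. \qed

An \emph{$n$-chain} is a sequence of contours
$\ga_1\not\sim\ga_2\not\sim\dots\not\sim\ga_n$, with repetitions allowed. Its
\emph{weight} is $\prod_iw(\ga_i)$. Written out, \eqref{infl} reads
\begin{equation}\label{chainsum}
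I_f(\ga)=\sum_{n\ge1}\ \sum_{\ga_1\not\sim\dots\not\sim\ga_n=\ga}\|D_{\ga_1}f\|\,\prod_{i=1}^nw(\ga_i).
\end{equation}

\begin{lemma}\label{far}
Let $\beta^*<b\le\beta$. The $n$-chains such that $x\in\ga_1$ and $\ga_n$
contains a plaquette at distance at least $R$ from $x$ have total weight at most
\[
\frac{\alpha_0(b)}{2d}\,\alpha(b)^{n-1}\,e^{-2(\beta-b)R}.
\]
\end{lemma}

\proof Consecutive contours have a point in common. So Lemma \ref{geom}(i) gives
$\sum_i|\ga_i|\ge2R$, and the weight of the chain is at most
\[
e^{-2(\beta-b)R}\,\frac{|\ga_n|}{2d}\prod_{i=1}^ne^{-b|\ga_i|}.
\]
Sum over $\ga_n,\dots,\ga_2$ in this order, using the definition of $\alpha(b)$
each time. Then sum over $\ga_1\ni x$. \qed

\section{Proof of Theorem \ref{main}}\label{final}

Take $W=\G^\Lambda$ and put $\mu^\Lambda=\mu_W$. In items 2--4 we may assume that
the functions are local. Item 2 is void otherwise. In items 3 and 4, replace each
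function by its conditional expectations, under $(\mu+\mu^\Lambda)/2$, given
finitely many of the contours on which it depends. This enlarges neither the norm
nor the support, and the approximations converge in $L^1(\mu+\mu^\Lambda)$.

\paragraph{Exponential time convergence.}
Let $c=2\|f\|\,|\supp(f)|$. By \eqref{abound}, $\sum_{\ga\in\zeta}a(\ga)\le c$.
For $n\ge1$, Lemma \ref{geom}(ii), \eqref{contract} and \eqref{abound} give
\[
\sum_{\ga\in\zeta}m^na(\ga)\le2N(m^{n-1}a)\le2c\,\alpha_0\,\alpha^{n-1}.
\]
Since $|\ga|\ge4$, we also have
$\sum_\ga w(\ga)\,a_t(\ga)\le N(a_t)/4\le c\,\alpha_0\,e^{-(1-\alpha)t}/4$. Hence
\eqref{ktime} becomes
\begin{equation}\label{time2}
\|P^W_tf-\mu^\Lambda f\|\le c\,e^{-t}
+c\,\alpha_0\Bigl[\,2\,\frac{e^{-(1-\alpha)t}-e^{-t}}\alpha+\frac{e^{-(1-\alpha)t}}4\Bigr].
\end{equation}
It remains to compare this with \eqref{time}. The positive numbers
$p=1-\alpha-\rho$ and $q=1-\rho$ satisfy $q-p=\alpha$ and $pq=\rho^2$. By
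$te^{-st}\le1/(es)$ and the Cauchy--Schwarz inequality,
\[
e^{\rho t}\,\frac{e^{-(1-\alpha)t}-e^{-t}}\alpha=\frac1{q-p}\int_p^qte^{-st}\,ds
\le\frac1{e(q-p)}\int_p^q\frac{ds}s\le\frac1{e\sqrt{pq}}=\frac1{e\rho}.
\]
As $\rho\le1/2$ and $2/e+1/8<7/8$, the bracket in \eqref{time2} is at most
$7e^{-\rho t}/(8\rho)$. This proves \eqref{time}. If $t\ge2\log(4/\alpha_0)$,
then $e^{-t}\le e^{-t/2}e^{-\rho t}\le\alpha_0\,e^{-\rho t}/(8\rho)$, so the term
$e^{-t}$ is absorbed.

\paragraph{Existence and uniqueness.}
Theorem \ref{exist} gives the unique process. By \eqref{time2},
$P^W_th\to\mu^\Lambda h$ uniformly for local $h$, and hence for uniform limits of
local functions. Taking $h=P^W_sf$ gives $\mu^\Lambda P^W_sf=\mu^\Lambda f$, so
$\mu^\Lambda$ is invariant. If $\nu$ is invariant, then
$\nu f=\nu P^W_tf\to\mu^\Lambda f$, so $\nu=\mu^\Lambda$. By construction
$\mu^\Lambda$ is carried by $\X^\Lambda$, and it equals \eqref{gibbs} when
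$\Lambda$ is finite.

\paragraph{Exponential space convergence.}
Apply \eqref{kspace} to $\G^\Lambda\subset\G$ and expand by \eqref{chainsum}. A
chain contributes only if $\ga_1$ lies in $\Lambda$ and contains some
$x\in\supp(f)$, while $\ga_n$ meets $\Lambda^c$. In particular $n\ge2$. By Lemma
\ref{far}, for $\beta^*<b\le\beta$,
\begin{equation}\label{space2}
|\mu f-\mu^\Lambda f|\le2\|f\|\,\frac{\alpha_0(b)\,\alpha(b)}{2d\,(1-\alpha(b))}
\sum_{x\in\supp(f)}e^{-2(\beta-b)\dist(x,\Lambda^c)} .
\end{equation}
Choose $b=(\beta+\tb)/2$. Then $2(\beta-b)=M_3$ and $(1-\alpha(b))^{-1}\le M_2$.
By the Cauchy--Schwarz inequality, then Lemma \ref{geom}(ii) at $\beta$ and
\eqref{a0a} at $\tb$,
\[
\alpha_0(b)\,\alpha(b)\le\bigl[\alpha_0(\beta)\,\alpha(\beta)\,\alpha_0(\tb)\,\alpha(\tb)\bigr]^{1/2}
\le2d\,\alpha_0(\beta)\,\alpha(\tb)\le2d\,\alpha_0 .
\]
This proves \eqref{space}.

\paragraph{Exponential mixing.}
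Expand \eqref{kmix} by \eqref{chainsum}. A chain contributes only if $\ga_1$
contains some $x\in\supp(f)$ and $\ga_n$ contains some $y\in\supp(g)$. Lemma
\ref{far} with $b=\tb$, together with \eqref{a0a}, gives
\begin{equation}\label{mix2}
|\mu^\Lambda(fg)-\mu^\Lambda f\,\mu^\Lambda g|\le4\,\|f\|\,\|g\|\,\alpha(\tb)\,M_2
\sum_{x\in\supp(f)}\ \sum_{y\in\supp(g)}e^{-2M_3|x-y|}.
\end{equation}
Since $4s(1-s)\le1$ for all real $s$, we have $4\alpha(\tb)\le M_2$, and
\eqref{mix} follows.

\paragraph{Central limit theorem.}
Let $(X_z)_{z\in\Z^d}$ be a centered stationary real random field. Let
$\kappa(n)$ be the supremum of
$|\mathbb P(E\cap F)-\mathbb P(E)\,\mathbb P(F)|$ over $E\in\sigma(X_z:z\in S)$
and $F\in\sigma(X_z:z\in T)$, where $|S|\le2$, $T$ is arbitrary and
$\dist(S,T)\ge n$. Suppose that, for some $\delta>0$,
\[
\E|X_0|^{2+\delta}<\infty\qquad\text{and}\qquad\sum_nn^{d-1}\kappa(n)^{\delta/(2+\delta)}<\infty .
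\]
Bolthausen (1982, Theorem and Remark 1) proves that $D=\sum_z\E(X_0X_z)$ then
converges absolutely and that, if $D>0$, the sums $|B_n|^{-1/2}\sum_{z\in B_n}X_z$
converge in law to ${\rm Normal}(0,D)$ for $B_n$ as in item 5.

Take $X_z=\tau_zf$. This field is stationary, because uniqueness makes $\mu$
translation invariant. Let $r$ be the diameter of $\supp(f)$. The function
$\one_E$ has support in a set of at most $2|\supp(f)|$ plaquettes, and $\one_F$
has support at distance at least $n-r$ from that set. By \eqref{mix},
\[
\kappa(n)\le2\,|\supp(f)|\,M_2^2\,\sup_x\sum_{y:\,|y-x|\ge n-r}e^{-M_3|x-y|}.
\]
This decays exponentially in $n$, so Bolthausen's theorem applies. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Bolthausen, E. (1982). On the central limit theorem for stationary mixing random
fields. \emph{Ann. Probab.} {\bf 10}, 1047--1050.

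Boudou, A.-S., Caputo, P., Dai Pra, P. and Posta, G. (2006). Spectral gap
estimates for interacting particle systems via a Bochner-type identity.
\emph{J. Funct. Anal.} {\bf 232}, 222--258.

Chafa\"\i, D. and Joulin, A. (2013). Intertwining and commutation relations for
birth-death processes. \emph{Bernoulli} {\bf 19}, 1855--1879.

Chen, Z., Galanis, A., Goldberg, L. A., Perkins, W., Stewart, J. and Vigoda, E.
(2021). Fast algorithms at low temperatures via Markov chains. \emph{Random
Structures Algorithms} {\bf 58}, 294--321.

Dobrushin, R. L. (1971). Markov processes with a large number of locally
interacting components: existence of a limit process and its ergodicity.
\emph{Problems Inform. Transmission} {\bf 7}, 149--164.

Fern\'andez, R., Ferrari, P. A. and Garcia, N. L. (2001). Loss network
representation of Peierls contours. \emph{Ann. Probab.} {\bf 29}, 902--937.
arXiv:math/9806131.

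Fern\'andez, R., Groisman, P. and Saglietti, S. (2016). Stability of gas measures
under perturbations and discretizations. \emph{Rev. Math. Phys.} {\bf 28}.
arXiv:1508.04183.

F\"ollmer, H. (1982). A covariance estimate for Gibbs measures. \emph{J. Funct.
Anal.} {\bf 46}, 387--395.

Garcia, N. L. and Kurtz, T. G. (2006). Spatial birth and death processes as
solutions of stochastic equations. \emph{ALEA} {\bf 1}, 281--303.

G\"obel, A., Jenssen, M., Michelen, M., Pappik, M., Perkins, W. and Schiller, L.
(2026). Uniqueness, analyticity and mixing for Gibbs point processes via spectral
gaps. arXiv:2606.28009.

Helffer, B. and Sj\"ostrand, J. (1994). On the correlation for Kac-like models in
the convex case. \emph{J. Statist. Phys.} {\bf 74}, 349--409.

Kondratiev, Yu. and Lytvynov, E. (2005). Glauber dynamics of continuous particle
systems. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 41}, 685--702.

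Liggett, T. M. (1985). \emph{Interacting Particle Systems}. Springer, New York.

Schuhmacher, D. and Stucki, K. (2014). Gibbs point process approximation: total
variation bounds using Stein's method. \emph{Ann. Probab.} {\bf 42}, 1911--1951.

\emph{Witten Laplacian method for Gibbs point processes: exponential decay of
correlations} (2026). Preprint, arXiv:2612.28431.

Wu, L. (2004). Estimate of spectral gap for continuous gas. \emph{Ann. Inst. H.
Poincar\'e Probab. Statist.} {\bf 40}, 387--409.

\endgroup

\end{document}
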